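\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}

\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 1$'$}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Heavy and light particles]{A short proof of the asymptotic formula for a quantum system of heavy and light particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $K$ heavy and $N$ light quantum particles in dimension three, coupled by a two-body potential $\alpha V$, in the limit of small mass ratio. Adami, Figari, Finco and Teta found the asymptotic wave function and estimated the error, for small $\alpha$ if $K\geq 1$, and for every $\alpha$ if $K=1$ and $V\geq0$.

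We give a short proof of both results. For small $\alpha$ it rests on the free dispersive estimate, Duhamel's formula and conservation of energy. For large $\alpha$ we add the standard dispersive estimate for one fixed potential.

The assumptions are weaker than the original ones, and the error bound does not deteriorate for large times.
\end{abstract}

\maketitle

\section{Introduction}

When a heavy quantum particle is hit by much lighter ones, the collisions are over before it has had time to move. Joos and Zeh \cite{jz} based their theory of collisional decoherence on this observation. They replace a product state $\phi(R)\chi(r)$ at once by $\phi(R)(S(R)\chi)(r)$, where $S(R)$ describes scattering by a center held at $R$.

For two particles, rigorous versions of this rule were obtained in \cite{dft} and \cite{ccf} for point interactions, and in \cite{afft1} for smooth potentials in dimension three. A two-body version with incoming initial data is given in \cite{ahn}. The many-particle case was settled by Adami, Figari, Finco and Teta \cite{afft2}, and we know of no other proof. Our purpose is to prove their theorem by a much shorter argument.

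\medskip

Let us describe the model. The heavy particles have mass one and positions $R=(R_1,\dots,R_K)$. The light particles have mass $\ve$ and positions $r=(r_1,\dots,r_N)$. In $\HH=L^2(\R^{3K}\times\R^{3N})$ the Hamiltonian is
\begin{equation}
H(\ve)=X+\frac1\ve\,(H_0+W),
\end{equation}
where
\[
X=-\tfrac12\Delta_R+U(R),\qquad H_0=\sum_{j=1}^N h_{0j},\qquad W=\alpha\sum_{j=1}^N\sum_{l=1}^K V(r_j-R_l).
\]
Here $h_{0j}=-\frac12\Delta_{r_j}$, $\alpha>0$, and $U$, $V$ are real. The object of study is
\begin{equation}
\Psi^\ve(t)=e^{-itH(\ve)}\Psi_0,\qquad \Psi_0(R,r)=\phi(R)\prod_{j=1}^N\chi_j(r_j).
\end{equation}

If the heavy particles are held at $R$, a single light particle evolves in $L^2(\R^3)$ with the Hamiltonian
\[
h(R)=h_0+\alpha V_R,\qquad h_0=-\tfrac12\Delta,\qquad V_R(x)=\sum_{l=1}^K V(x-R_l).
\]
Let $\Omega_+(R)$ be the strong limit of $e^{i\tau h(R)}e^{-i\tau h_0}$ as $\tau\to+\infty$. The asymptotic wave function of \cite{afft2} is
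\begin{equation}\label{psia}
\Psi^\ve_a(t)=e^{-itX}e^{-i\frac t\ve H_0}\Phi,\qquad
\Phi(R,r)=\phi(R)\prod_{j=1}^N\big(\Omega_+(R)^{-1}\chi_j\big)(r_j),
\end{equation}
and the theorem states that $\|\Psi^\ve(t)-\Psi_a^\ve(t)\|\le C\sqrt{\ve/t}$ for $0<t\le T$.

\medskip

The difficulty is the following. For each fixed $R$ the light particles leave the interaction region at an integrable rate. This decay is needed after applying $e^{-isX}$, which mixes different values of $R$. In \cite{afft2} the problem is solved with $L^1\to L^\infty$ estimates for up to four $R$-derivatives of $e^{-ith(R)}$, together with three commutator estimates for $e^{-isX}$ in Sobolev spaces, two of them weighted. The derivative estimates come from the Born series of the resolvent, as in \cite{rs}, for small $\alpha$, and from the $W^{k,p}$ bounds on wave operators of \cite{y} for $K=1$.

We proceed differently. We write the state of a light particle as a superposition of \emph{free} waves, emitted by sources that are localized by a weight \emph{independent of $R$}. The group $e^{-isX}$ commutes with the free evolution and with this weight, so it cannot spoil the decay. As a result one $R$-derivative is enough, no weight has to be propagated by $e^{-isX}$, and both theorems follow from the same local decay estimate.

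The outer scheme of the proof (the intermediate vector $\zeta^\ve$ and the two comparisons of section 3) is taken from \cite{afft2}. Several other ingredients are classical. The factorization of the potential and the bound \eqref{free} go back to Kato \cite{k}. The time-dependent treatment of small potentials is a variant of the argument in \cite[section 2]{sc}, presented there as a sketch of the method of \cite{jss}. Using Duhamel's formula to put a free propagator in the outermost position is also the idea of an argument of Ginibre reported in \cite{sc}. The identity \eqref{comm} is familiar from the analysis of splitting methods, see \cite{jl}.

\medskip

Section 2 contains the statements. In section 3 we deduce them from two estimates. The first, on a single light particle, is proved in section 4. The second, on the commutator of $W$ with $e^{-isX}$, is proved in section 5. Section 6 records the consequence for decoherence.

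\section{Results and notation}

We write $\jb{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for the norm in $\HH$, and $\|\cdot\|_p$ for the norm in $L^p(\R^3)$. We exclude the trivial case $V=0$ and make the following assumptions.

\medskip

\noindent (B-1) $U\in L^\infty(\R^{3K})$.

\smallskip
\noindent (B-2) $\jb{R}^2\phi$ and $\jb{R}^2|\nabla\phi|$ belong to $L^2(\R^{3K})$, and $\|\phi\|_{L^2(\R^{3K})}=1$.

\smallskip
\noindent (B-3) $V\in W^{4,1}(\R^3)\cap H^4(\R^3)$.

\smallskip
\noindent (B-4) $\chi_j\in L^1(\R^3)\cap L^2(\R^3)$ and $\|\chi_j\|_2=1$ for $j=1,\dots,N$.

\medskip

\noindent For large coupling we also require

\medskip

\noindent (B-5) $V\ge0$ and $\jb{x}^{\beta}V\in L^\infty(\R^3)$ for some $\beta>3$.

\medskip

By (B-3) and Sobolev embedding, $V$ is of class $C^2$, and its derivatives of order at most two belong to $L^1\cap L^\infty$. In particular $W$ is bounded, and $\Omega_+(R)$ exists and is isometric by Cook's criterion. We shall see during the proof that $\chi_j$ lies in its range, so that \eqref{psia} is well defined.

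\begin{thmA}
Let $K\geq1$, assume {\rm (B-1)--(B-4)}, and let
\begin{equation}\label{alpha1}
0<\alpha<\alpha_1:=\frac{\pi}{12\sqrt2\,K}\,\|V\|_1^{-1/3}\|V\|_2^{-2/3}.
\end{equation}
Then there is a constant $C$ such that, for all $\ve>0$ and $t>0$,
\begin{equation}\label{main}
\|\Psi^\ve(t)-\Psi^\ve_a(t)\|\le C\left(\sqrt{\frac\ve t}+\sqrt\ve\,\right).
\end{equation}
\end{thmA}

\begin{thmB}
Let $K=1$ and assume {\rm (B-1)--(B-5)}. Then for every $\alpha>0$ there is a constant $C$ such that \eqref{main} holds for all $\ve>0$ and $t>0$.
\end{thmB}

These statements contain theorems 1 and 1$'$ of \cite{afft2}. For $t\le T$ the right hand side of \eqref{main} is at most $C(1+\sqrt T)\sqrt{\ve/t}$, which is the bound stated there. Both of those theorems assume $U=\sum_lU_l(R_l)$ with $U_l$ in the weighted space $W^{4,\infty}_2$, and $\phi\in H^4_2$. This implies (B-1) and (B-2). The first theorem also assumes (B-3), (B-4) and $\alpha<\alpha^*$, where
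\[
\alpha^*=\frac{\pi^{2/3}}{24K}\,\|V\|_{W^{4,1}}^{-1/3}\|V\|_{H^4}^{-2/3}\le\frac{\alpha_1}{\sqrt2\,\pi^{1/3}}<\frac{\alpha_1}{2}.
\]
The second assumes $0\le V\in W^{4,\infty}_\delta$ with $\delta>5$, and $\prod_j\chi_j\in W^{4,1}\cap H^4$. This implies (B-3)--(B-5).

In \cite{afft2} the error bound grows with $T$, and the authors attribute this to their method. The estimate \eqref{main} confirms their view.

\medskip

The following notation is used from now on.

\smallskip
\noindent - $C$ denotes constants that depend only on $K$, $N$, $\alpha$, $U$, $V$, $\phi$ and the $\chi_j$. They never depend on $\ve$, on $R$, or on a time variable.

\smallskip
\noindent - $\MM=L^2(\R^3)\cap L^\infty(\R^3)$, with norm $\|a\|_*=\max\{\|a\|_2,\|a\|_\infty\}\ge\|a\|_4$. Elements of $\MM$ act by multiplication, and $\|\cdot\|_{\op}$ is the operator norm in $L^2(\R^3)$.

\smallskip
\noindent - $u_j(t,R)=e^{-ith(R)}\chi_j$, and
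\begin{equation}\label{xi}
\xi(\sigma)=e^{-i\sigma(H_0+W)}\Psi_0=\phi\prod_{j=1}^Nu_j(\sigma),\qquad
\zeta^\ve(t)=e^{-itX}\xi(t/\ve),
\end{equation}
where the $j$-th factor is a function of $R$ and $r_j$.

\smallskip
\noindent - Decay in time is measured by the function
\begin{equation}\label{k}
k(t)=\alpha K\min\left\{\frac{\|V\|_1}{(2\pi t)^{3/2}},\ \frac{\|V\|_2}{(2\pi t)^{3/4}}\right\}\le \frac{C}{t^{3/2}},\qquad t>0.
\end{equation}

\section{Proof of theorems 1, 1$'$}

We prove the two theorems together. Under the assumptions of either one, we shall show in propositions \ref{p:u} and \ref{p:comm} that
\begin{align}
\|a\,u_j(\sigma,R)\|_2&\le C\|a\|_*\,k(\sigma),\label{E1}\\
\big\|[W,e^{-isX}]\,\xi(\sigma)\big\|&\le C\min\{1,s\}\,k(\sigma),\label{E2}
\end{align}
for all $a\in\MM$, $R\in\R^{3K}$ and $s,\sigma>0$.

\medskip

\noindent 3.a \emph{Comparison of $\zeta^\ve$ with $\Psi_a^\ve$.}
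The derivative of $e^{i\tau h_0}u_j(\tau,R)$ with respect to $\tau$ is $-i\alpha e^{i\tau h_0}V_Ru_j(\tau,R)$. By \eqref{E1} its norm is at most $C\tau^{-3/2}$. Hence $e^{i\tau h_0}u_j(\tau,R)$ has a limit $\chi_j^+(R)$ as $\tau\to\infty$, and
\[
\|u_j(\tau,R)-e^{-i\tau h_0}\chi_j^+(R)\|_2\le C\tau^{-1/2}.
\]
Applying $e^{i\tau h(R)}$ and letting $\tau\to\infty$, we find $\chi_j=\Omega_+(R)\chi_j^+(R)$, that is, $\chi_j^+(R)=\Omega_+(R)^{-1}\chi_j$. All these vectors have norm one. We may therefore replace the $N$ factors in \eqref{xi} one at a time and integrate against $|\phi(R)|^2dR$. This gives
\begin{equation}\label{step1}
\|\zeta^\ve(t)-\Psi^\ve_a(t)\|=\|\xi(t/\ve)-e^{-i\frac t\ve H_0}\Phi\|\le C\sqrt{\ve/t}.
\end{equation}

\medskip

\noindent 3.b \emph{Comparison of $\zeta^\ve$ with $\Psi^\ve$.}
Since $X$ and $H_0$ commute, the vector $\Gamma(\sigma)=e^{i\ve\sigma H(\ve)}\zeta^\ve(\ve\sigma)$ can be written as
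\[
\Gamma(\sigma)=\Big(e^{i\sigma(H_0+\ve X+W)}e^{-i\sigma(H_0+\ve X)}\Big)\Big(e^{i\sigma H_0}e^{-i\sigma(H_0+W)}\Big)\Psi_0 .
\]
As $W$ is bounded, both brackets are strongly $C^1$ on all of $\HH$, and
\[
\Gamma'(\sigma)=i\,e^{i\ve\sigma H(\ve)}\,[W,e^{-i\ve\sigma X}]\,\xi(\sigma).
\]
By \eqref{E2} and \eqref{k},
\begin{equation}\label{step2}
\|\zeta^\ve(t)-\Psi^\ve(t)\|=\|\Gamma(t/\ve)-\Gamma(0)\|\le C\int_0^\infty\frac{\min\{1,\ve\sigma\}}{\sigma^{3/2}}\,d\sigma=4C\sqrt\ve.
\end{equation}
The sum of \eqref{step1} and \eqref{step2} is \eqref{main}. \hfill$\Box$

\section{Uniform estimates for the group $e^{-ith(R)}$}

In this section and the next, the assumptions of theorem 1 or of theorem 1$'$ are in force.

We begin with two elementary facts. First, splitting the integral at the point where the two terms in \eqref{k} are equal, one finds
\[
\int_0^\infty k(t)\,dt=\frac3\pi\,\alpha K\|V\|_1^{1/3}\|V\|_2^{2/3}=2^{-5/2}\,\frac{\alpha}{\alpha_1}.
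\]
The function $k$ is decreasing and $k(t/2)\le2^{3/2}k(t)$. Therefore, for every $\alpha>0$,
\begin{equation}\label{conv}
(k*k)(t)=2\int_0^{t/2}k(s)k(t-s)\,ds\le 2k(t/2)\int_0^\infty k(s)\,ds\le\frac\alpha{\alpha_1}\,k(t).
\end{equation}

Second, $e^{-ith_0}$ is unitary and maps $L^1$ to $L^\infty$ with norm $(2\pi t)^{-3/2}$. By interpolation it maps $L^{4/3}$ to $L^4$ with norm at most $(2\pi t)^{-3/4}$. H\"older's inequality then gives, for $a,b\in\MM$,
\begin{equation}\label{free}
\|a\,e^{-ith_0}b\|_{\op}\le\min\left\{\frac{\|a\|_2\|b\|_2}{(2\pi t)^{3/2}},\ \frac{\|a\|_4\|b\|_4}{(2\pi t)^{3/4}}\right\}\le C\|a\|_*\|b\|_*\,k(t).
\end{equation}

The next proposition extends this bound to $h(R)$. It is the only place where the two theorems are treated differently.

\begin{prop}\label{p:decay}
For all $a,b\in\MM$, $R\in\R^{3K}$ and $t>0$,
\begin{equation}\label{decay}
\|a\,e^{-ith(R)}b\|_{\op}\le C\|a\|_*\|b\|_*\,k(t).
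\end{equation}
\end{prop}

\begin{proof}
\emph{The case $\alpha<\alpha_1$.} Put $w=|\alpha V_R|^{1/2}$. Then
\[
\|w\|_*\le C,\qquad \|w\|_2^2\le\alpha K\|V\|_1,\qquad \|w\|_4^2\le\alpha K\|V\|_2,
\]
and the first inequality in \eqref{free} gives $\|w\,e^{-ith_0}w\|_{\op}\le k(t)$. Since $V_R$ is bounded, $a\,e^{-ith(R)}b$ is the sum of its Dyson series. The term of order zero is bounded by \eqref{free}. The term of order $n\ge1$ is
\[
(-i\alpha)^n\int_{0<s_1<\dots<s_n<t}a\,e^{-i(t-s_n)h_0}V_R\,e^{-i(s_n-s_{n-1})h_0}\cdots V_R\,e^{-is_1h_0}\,b\ ds_1\cdots ds_n.
\]
Write each $\alpha V_R$ as $w\,(\operatorname{sgn}V_R)\,w$. The two outer propagators, with their neighboring factors, are bounded by $C\|a\|_*k$ and $C\|b\|_*k$, and each of the $n-1$ inner ones by $k$. By \eqref{conv} the norm of this term is at most
\[
C\|a\|_*\|b\|_*\,k^{*(n+1)}(t)\le C\|a\|_*\|b\|_*\,(\alpha/\alpha_1)^n\,k(t),
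\]
with $C$ independent of $n$. Summing over $n$ we obtain \eqref{decay}.

\smallskip

\emph{The case $K=1$, $V\ge0$.} We use the following known result. Let $Q$ be real, with $\jb{x}^\beta Q\in L^\infty(\R^3)$ for some $\beta>3$. Suppose that $(-\Delta+Q)f=0$ has no distributional solution $f\neq0$ with $\jb{x}^{-\gamma}f\in L^2$ for all $\gamma>1/2$. Then the spectrum of $-\Delta+Q$ in $[0,\infty)$ is purely absolutely continuous \cite[theorems XIII.33, XIII.58]{res}. Moreover, with $P_{ac}$ the projection on the absolutely continuous subspace, $e^{-it(-\Delta+Q)}P_{ac}$ maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2})$ \cite[theorem 2]{gs}.

Take $Q=2\alpha V$, and let $f$ be a solution as above. It is of class $C^2$ by elliptic regularity, and $\Delta|f|^2=2|\nabla f|^2+2Q|f|^2\ge0$. So $|f(x)|^2$ is at most the mean of $|f|^2$ over the ball of center $x$ and radius $L$. This mean is $O(L^{-1})$ as $L\to\infty$, because $\jb{x}^{-1}f\in L^2$. Hence $f=0$ and the result applies. There is no negative spectrum, so $P_{ac}=I$.

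Since $h(R)$ is a translate of $\frac12(-\Delta+Q)$, the left hand side of \eqref{decay} is at most $Ct^{-3/2}\|a\|_2\|b\|_2$, uniformly in $R$. It is also at most $\|a\|_\infty\|b\|_\infty$. As $\min\{1,t^{-3/2}\}\le Ck(t)$, we obtain \eqref{decay}.
\end{proof}

The derivative with respect to $R$ requires no new dispersive estimate.

\begin{prop}\label{p:u}
For all $a\in\MM$, $R\in\R^{3K}$ and $t>0$,
\[
\|a\,u_j(t,R)\|_2+\|a\,\nabla_Ru_j(t,R)\|_2\le C\|a\|_*\,k(t),\qquad \|\nabla_Ru_j(t,R)\|_2\le C.
\]
\end{prop}

\begin{proof}
By (B-4) we can factorize
\begin{equation}\label{chi}
\chi_j=b_jf_j,\qquad b_j=\min\{1,|\chi_j|^{1/2}\}\in\MM,\qquad |f_j|\le|\chi_j|+|\chi_j|^{1/2}\in L^2.
\end{equation}
The bound on $a\,u_j$ now follows from \eqref{decay}.

The map $R\mapsto V_R\in L^\infty$ is of class $C^1$. By Duhamel's formula so is $R\mapsto u_j(t,R)\in L^2$, and for any first order partial derivative $\partial$ with respect to $R$,
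\[
\partial u_j(t,R)=-i\alpha\int_0^te^{-i(t-s)h(R)}(\partial V_R)\,u_j(s,R)\,ds.
\]
Up to a sign, $\partial V_R$ is a translate of a first derivative of $V$. Hence $\partial V_R$ and $|\partial V_R|^{1/2}$ are bounded in $\MM$ uniformly in $R$. The first fact gives $\|\partial u_j(t,R)\|_2\le C\int_0^\infty k\le C$. To use the second, write $\partial V_R$ as a product of two functions of modulus $|\partial V_R|^{1/2}$. Then \eqref{decay}, the bound on $a\,u_j$ and \eqref{conv} give
\[
\|a\,\partial u_j(t,R)\|_2\le C\|a\|_*\,(k*k)(t)\le C\|a\|_*\,k(t).\qedhere
\]
\end{proof}

\section{A commutator estimate for the group $e^{-isX}$}

Let $\HH_1$ be the form domain of $X$ in $\HH$, with $\|F\|_{\HH_1}^2=\|F\|^2+\|\nabla_RF\|^2$. This norm is equivalent to $\|(X+\|U\|_{L^\infty}+1)^{1/2}F\|$, which is conserved by $e^{-isX}$. Thus
\begin{equation}\label{energy}
\|e^{-isX}F\|_{\HH_1}\le C\|F\|_{\HH_1},\qquad s\in\R.
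\end{equation}
No other estimate on the motion of the heavy particles will be needed.

The following lemma provides the weight that does not depend on $R$.

\begin{lem}\label{l:weight}
Let $v=|V|+|\nabla V|$. There is a strictly positive $\mu\in L^1(\R^3)\cap L^\infty(\R^3)$ such that $v(x-y)\le\jb{y}^4\mu(x)$ for all $x,y\in\R^3$.
\end{lem}

\begin{proof}
Integrating once in each variable shows that $\|f\|_\infty\le\|\partial_1\partial_2\partial_3f\|_1$ for $f\in W^{3,1}(\R^3)$. Apply this to $f(y)=\jb{y}^{-4}(\partial^\gamma V)(x-y)$, $|\gamma|\le1$. Each derivative of $\jb{y}^{-4}$ is bounded by a multiple of $\jb{y}^{-4}$. By Leibniz's rule the inequality of the lemma therefore holds with
\[
\mu=C\,\jb{\,\cdot\,}^{-4}*\sum_{|\gamma|\le4}|\partial^\gamma V|.
\]
This function is strictly positive, and it lies in $L^1\cap L^\infty$ by Young's inequality and (B-3).
\end{proof}

We can now show that local decay survives the action of $e^{-isX}$.

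\begin{prop}\label{p:key}
Let $D$ be the identity or a first order partial derivative with respect to $R$. Then $\xi(\sigma)\in\HH_1$ and, for all $j$, $l$, $a\in\MM$, $s\in\R$ and $\sigma>0$,
\begin{equation}\label{key}
\|a(r_j-R_l)\,D\,e^{-isX}\xi(\sigma)\|\le C\|a\|_*\,k(\sigma).
\end{equation}
\end{prop}

\begin{proof}
Fix $j$ and let $b=b_j+\mu^{1/2}\in\MM$, with $b_j$ as in \eqref{chi}. We regard $b$ as a function of $r_j$. The operator $De^{-isX}$ acts only on $R$, so it commutes with $e^{-i\tau h_{0j}}b$. Applying \eqref{free} in the variable $r_j$, with the other variables fixed, and then \eqref{energy}, we get for $F\in\HH_1$ and $\tau>0$
\begin{equation}\label{freewave}
\begin{aligned}
\|a(r_j-R_l)\,De^{-isX}\,e^{-i\tau h_{0j}}b\,F\|
&=\|a(r_j-R_l)\,e^{-i\tau h_{0j}}b\;De^{-isX}F\|\\
&\le C\|a\|_*\,k(\tau)\,\|F\|_{\HH_1}.
\end{aligned}
\end{equation}

It remains to write $\xi(\sigma)$ as a superposition of such free waves. Fix $\sigma$ and put $g=\phi\prod_{n\ne j}u_n(\sigma)$, which does not depend on $r_j$. Multiplying Duhamel's formula for $u_j(\sigma)$ by $g$, we obtain
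\begin{equation}\label{repr}
\xi(\sigma)=e^{-i\sigma h_{0j}}b\,G-i\alpha\int_0^\sigma e^{-i(\sigma-\tau)h_{0j}}b\,F_\tau\,d\tau,
\end{equation}
where
\[
G=g\,\frac{\chi_j}{b},\qquad F_\tau=g\,\frac{V_R(r_j)\,u_j(\tau)}{b}.
\]
We claim that
\begin{equation}\label{sources}
\|G\|_{\HH_1}\le C,\qquad \|F_\tau\|_{\HH_1}\le Ck(\tau).
\end{equation}

Let $\|\cdot\|_r$ denote the $L^2$ norm, at fixed $R$, in the light variables on which a function depends. Proposition \ref{p:u} gives
\[
\|g\|_r+\|\nabla_Rg\|_r\le C\big(|\phi(R)|+|\nabla\phi(R)|\big).
\]
Since $|\chi_j/b|\le|f_j|\in L^2$, the bound on $G$ follows.

For $F_\tau$ put $a_R(x)=\big(\sum_{m=1}^K v(x-R_m)\big)^{1/2}$. Then $\|a_R\|_*\le C$, and lemma \ref{l:weight} gives $a_R\le\sqrt K\jb{R}^2\,b$. Consequently
\[
\frac{|V_R|+|\nabla_RV_R|}{b}\le\frac{a_R^2}{b}\le\sqrt K\,\jb{R}^2a_R.
\]
As $b$ does not depend on $R$, Leibniz's rule and proposition \ref{p:u} yield
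\begin{align*}
\|F_\tau\|_r+\|\nabla_RF_\tau\|_r
&\le C\jb{R}^2\big(|\phi|+|\nabla\phi|\big)\big(\|a_Ru_j(\tau,R)\|_2+\|a_R\nabla_Ru_j(\tau,R)\|_2\big)\\
&\le C\jb{R}^2\big(|\phi|+|\nabla\phi|\big)\,k(\tau).
\end{align*}
Squaring, integrating in $R$ and using (B-2), we obtain \eqref{sources}.

In particular the integral in \eqref{repr} converges in $\HH_1$, and $\xi(\sigma)\in\HH_1$. By \eqref{freewave}, \eqref{repr} and \eqref{sources}, the left hand side of \eqref{key} is at most $C\|a\|_*(k+k*k)(\sigma)$. We conclude with \eqref{conv}.
\end{proof}

\begin{prop}\label{p:comm}
For all $s,\sigma>0$ one has $\|[W,e^{-isX}]\,\xi(\sigma)\|\le C\min\{1,s\}\,k(\sigma)$.
\end{prop}

\begin{proof}
The functions $W$ and $\Delta_RW$, and the components of $\nabla_RW$, are finite sums of terms $a(r_j-R_l)$ with $a\in\MM$. Hence \eqref{key} gives
\[
\|[W,e^{-isX}]\,\xi(\sigma)\|\le\|We^{-isX}\xi(\sigma)\|+\|W\xi(\sigma)\|\le Ck(\sigma).
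\]

To gain the factor $s$, note that $W$ preserves the domain of $X$ and that
\[
[X,W]=-\tfrac12(\Delta_RW)-(\nabla_RW)\cdot\nabla_R.
\]
For $F$ in this domain, differentiating $e^{-i(s-s')X}We^{-is'X}F$ with respect to $s'$ gives
\begin{equation}\label{comm}
[W,e^{-isX}]F=i\int_0^se^{-i(s-s')X}\,[X,W]\,e^{-is'X}F\,ds'.
\end{equation}
Both sides are continuous from $\HH_1$ to $\HH$, so by density \eqref{comm} holds for $F=\xi(\sigma)$. By \eqref{key} the integrand then has norm at most $Ck(\sigma)$, and the integral has norm at most $Cs\,k(\sigma)$.
\end{proof}

\section{Application to decoherence}

The uniformity in time carries over to the description of decoherence given in \cite[section 6]{afft2}. Let $\rho^\ve(t)$ be the reduced density matrix of the heavy particles in the state $\Psi^\ve(t)$. The factor $e^{-i\frac t\ve H_0}$ in \eqref{psia} disappears under the partial trace. So the reduced density matrix of $\Psi_a^\ve(t)$ is $e^{-itX}\rho_0\,e^{itX}$, where $\rho_0$ has the kernel
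\[
\rho_0(R,R')=\phi(R)\overline{\phi(R')}\,\prod_{j=1}^N\big(\Omega_+(R')^{-1}\chi_j,\ \Omega_+(R)^{-1}\chi_j\big)_{L^2}
\]
and the scalar product is antilinear in its first entry. Each light particle contributes a factor of modulus at most one, equal to one on the diagonal. These factors describe the loss of coherence.

The trace distance between the projections on two unit vectors is at most twice the distance between the vectors, and the partial trace does not increase it. Under the assumptions of either theorem we therefore have
\[
\operatorname{Tr}\big|\rho^\ve(t)-e^{-itX}\rho_0\,e^{itX}\big|\le C\left(\sqrt{\frac\ve t}+\sqrt\ve\,\right),\qquad t>0.
\]
For each $t_0>0$, the reduced dynamics is thus approximated with error $O(\sqrt\ve)$ on the whole half-line $t\ge t_0$.

\begin{thebibliography}{AFFT2}

\bibitem[AFFT1]{afft1} Adami R., Figari R., Finco D., Teta A., On the asymptotic behaviour of a quantum two-body system in the small mass ratio limit. \emph{J. Phys. A: Math. Gen.} \textbf{37}, 7567--7580 (2004).

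\bibitem[AFFT2]{afft2} Adami R., Figari R., Finco D., Teta A., On the asymptotic dynamics of a quantum system composed by heavy and light particles. \emph{Comm. Math. Phys.} \textbf{268}, 819--852 (2006); arXiv:math-ph/0512023.

\bibitem[AHN]{ahn} Adami R., Hauray M., Negulescu C., Decoherence for a heavy particle interacting with a light one: new analysis and numerics. arXiv:1310.7199.

\bibitem[CCF]{ccf} Cacciapuoti C., Carlone R., Figari R., Decoherence induced by scattering: a three dimensional model. \emph{J. Phys. A: Math. Gen.} \textbf{38}, 4933--4946 (2005).

\bibitem[DFT]{dft} D\"urr D., Figari R., Teta A., Decoherence in a two-particle model. \emph{J. Math. Phys.} \textbf{45}, 1291--1309 (2004).

\bibitem[GS]{gs} Goldberg M., Schlag W., Dispersive estimates for Schr\"odinger operators in dimensions one and three. \emph{Comm. Math. Phys.} \textbf{251}, 157--178 (2004); arXiv:math/0306108.

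\bibitem[JL]{jl} Jahnke T., Lubich C., Error bounds for exponential operator splittings. \emph{BIT} \textbf{40}, 735--744 (2000).

\bibitem[JSS]{jss} Journ\'e J.-L., Soffer A., Sogge C.D., Decay estimates for Schr\"odinger operators. \emph{Comm. Pure Appl. Math.} \textbf{44}, 573--604 (1991).

\bibitem[JZ]{jz} Joos E., Zeh H.D., The emergence of classical properties through interaction with the environment. \emph{Z. Phys. B} \textbf{59}, 223--243 (1985).

\bibitem[K]{k} Kato T., Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.} \textbf{162}, 258--279 (1966).

\bibitem[ReS]{res} Reed M., Simon B., \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem[RS]{rs} Rodnianski I., Schlag W., Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials. \emph{Invent. Math.} \textbf{155}, 451--513 (2004).

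\bibitem[Sc]{sc} Schlag W., Dispersive estimates for Schr\"odinger operators: a survey. arXiv:math/0501037.

\bibitem[Y]{y} Yajima K., The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators. \emph{J. Math. Soc. Japan} \textbf{47}, 551--581 (1995).

\end{thebibliography}

\end{document}
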